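# The maximum spread of a graph, for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001, Gregory, Hershkowitz and Kirkland conjectured that the join of a clique of order ⌊2n/3⌋ and an independent set of order ⌈n/3⌉ is the unique n-vertex graph of maximum spread. This was known for sufficiently large n, by a computer-assisted proof with no explicit threshold. We prove it for every n, without a computer. The same argument proves the Fallat–Xing conjecture on symmetric matrices with entries in an interval, for every order and every interval that does not contain 0 in its interior.

## 1. Introduction

The *spread* $s(M)$ of a real symmetric matrix is its largest eigenvalue minus its smallest. The spread $s(G)$ of a graph is that of its adjacency matrix. Our main result is the spread conjecture of Gregory, Hershkowitz and Kirkland [6, Conjecture 1.3].

**Theorem 1.** *Every simple graph $G$ on $n\ge2$ vertices satisfies*
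$$s(G)^2\le\left\lfloor \tfrac43(n^2-n+1)\right\rfloor ,$$
*with equality if and only if $G\cong K_{\lfloor 2n/3\rfloor}\vee\overline{K}_{\lceil n/3\rceil}$.*

The best previous result is due to Breen, Riasanovsky, Tait and Urschel [2]. Using graphons and interval arithmetic, they proved $s(G)\le 2n/\sqrt3$ for all $n$, and the conjecture for $n$ larger than an unspecified constant. Hou and Lu [7] recently found the asymptotic maximum of every weighted spread, but not the maximizers of finite order.

Zhan [10] asked for the maximum spread of a symmetric matrix with entries in a given interval, and for the maximizers. He solved the case of intervals symmetric about $0$. Fallat and Xing [5] conjectured that the maximum is always attained by a specific matrix of rank two. Calkin, Corless, Gonzalez-Vega, Sendra and Sendra [4] verified this by computer for $n\le7$. For the interval $[0,1]$ they also verified $n=8$, and deduced the case $3\mid n$ from [2].

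**Theorem 2.** *Let $n\ge2$ and $0\le c<1$, and let $k$ be an integer nearest to $n/(3+c)$. Every symmetric $n\times n$ matrix $M$ with entries in $[c,1]$ satisfies*
$$s(M)^2\le n^2+2(1-c)nk-(1-c)(3+c)k^2 .$$
*Equality holds if and only if, for such a $k$, the entries of $M$ equal $c$ on a $k\times k$ principal submatrix and equal $1$ elsewhere.*

By scaling and negation, Theorem 2 settles Zhan's problem and the Fallat–Xing conjecture for all intervals without $0$ in their interior. We do not treat the remaining intervals. Lu and Urschel [9] showed that, among all matrices with entries in $[0,1]$, the diameter of the spectrum is maximized by a symmetric matrix. By Theorem 2, that maximum is exactly $\sqrt{\lfloor 4n^2/3\rfloor}$.

**Method.** Our strategy resembles that of Kumar, Liu, Monterde, Pragada and Tait [8] for $\lambda_1+\lambda_2$. They read adjacency off two eigenvectors, split the vertices by the sign of the second, and compress each part to a few moments. For the spread, the adjacency criterion and the resulting threshold structure go back to [6, 2].

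The compression in [8] uses an identity available only in the graphon limit. We instead compress each part to two ratios of *bilinear* moments, which retain both eigenvalue equations exactly at finite $n$. The main new tool is Lemma 4, which constrains these ratios. It is a weighted relative of the clique/star dichotomy of Ahlswede and Katona [1] and of de Caen's inequality [3]. The proofs do not depend on any of the cited results.

**Conventions.** Let $\mathbf 1$ and $J$ be the all-ones vector and matrix. We write $M=J-tB$ with $B$ symmetric, put $c=1-t$, and treat two settings together.

* **(G)** $\iota=1$ and $t=1$, and $B$ is the adjacency matrix of the complement of $G$. Then $M=A(G)+I$ has spread $s(G)$. The *free* entries of $B$ are the off-diagonal ones, and the diagonal is zero.
* **(M)** $\iota=0$ and $0<t\le1$, and $B$ has entries in $[0,1]$. All entries are *free*.

Put $\bar B=J-\iota I-B$. A reader interested only in Theorem 1 may ignore everything marked (M), and Section 5.

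## 2. Threshold blocks

Let $a>\iota$ and $b>0$. An $m\times m$ matrix $B$ is *threshold* if there are $r_1,\dots,r_m>0$ such that each free entry $B_{ij}$ is $1$ when $r_ir_j>1$ and $0$ otherwise. A *block* of order $m$ with parameters $(a,b)$ is a triple $(B,x,y)$, where $B$ is threshold, $x$ and $y$ are positive vectors, and
$$ax+Bx=\xi\mathbf 1,\qquad by-By=\eta\mathbf 1 \tag{1}$$
for some reals $\xi,\eta$. We use three elementary facts.

**(B1)** $(\bar B,y,x)$ is a block with parameters $(b+\iota,a-\iota)$. To see that $\bar B$ is threshold, use the numbers $(1+\varepsilon)/r_i$ with $\varepsilon>0$ small.

**(B2)** Some vertex is *isolated* (a zero row of $B$) or *dominating* (a zero row of $\bar B$). Indeed, compare $\min r_i\cdot\max r_i$ with $1$. If $m\geq 2$, deleting such a vertex leaves a block with the same parameters.

**(B3)** The vectors $x$ and $y$ are oppositely ordered. Indeed, if $r_i\ge r_j$, then subtracting rows in (1) gives $(a-\iota B_{ij})(x_j-x_i)\ge0$ and $(b+\iota B_{ij})(y_i-y_j)\ge0$.

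For a block, define
$$\Gamma=x^TBy,\qquad C=x^TB^2y,\qquad D=(\mathbf 1^TBx)(\mathbf 1^TBy),$$
$$W=mC-D,\qquad R=(m-\iota)\Gamma-C .$$
If $B\ne0$, define also
$$\kappa=\frac C\Gamma,\qquad E=\frac D\Gamma,\qquad g=\frac{E}{a+\kappa},\qquad \Delta=E-\kappa(\kappa+\iota).$$
For a clique, $\kappa$ is the degree, $E$ is the degree sum, and $\Delta=0$. In general $R=\Gamma(m-\iota-\kappa)$ and $\Gamma\Delta=\kappa R-W$. Hence, for any real $L$,
$$W\le LR\iff \Delta\ge(m-\iota-\kappa)(\kappa-L), \tag{2}$$
and the two equality cases coincide.

**Lemma 3.** *Every block satisfies*
$$W=ab\sum_{i<j}(x_i-x_j)(y_j-y_i)\ge0,\qquad R=\frac Wb+x^TB\bar By\ge0. \tag{3}$$
*If $B\neq0$, then*
$$\xi g=\mathbf 1^TBx,\qquad \eta E=(b-\kappa)\,\mathbf 1^TBy, \tag{4}$$
$$\kappa\le m-\iota,\qquad \Delta\ge(m-\iota-\kappa)(\kappa-b). \tag{5}$$

*Proof.* We have $W=\sum_{i<j}\big((Bx)_i-(Bx)_j\big)\big((By)_i-(By)_j\big)$. So (1) and (B3) give the first part of (3). Substituting $By=by-\eta\mathbf 1$ in the definition of $W$ gives $W/b=m\Gamma-x^TBJy$, which is the second part.

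The identities $\Gamma(a+\kappa)=\xi\,\mathbf 1^TBy$ and $\Gamma(b-\kappa)=\eta\,\mathbf 1^TBx$ give (4). Finally, (5) follows from $R\ge0$, $W\le bR$ and (2). ∎

Now assume $a\ge b+\iota$. For real $\mu>1+\iota$, define the positive increasing function $\Lambda$ by
$$\frac{ab}{\Lambda(\mu)}=a-b-\iota+\frac{(a-\iota)(b+\iota)}{\mu-1-\iota}.$$
In (G), let $f(z)=z(z+1)$. In (M), let $f$ be the piecewise linear interpolation of $z^2$ at the integers, so that $f(z)=z^2+\theta(1-\theta)$ with $\theta=z-\lfloor z\rfloor$. In both settings $f$ is convex and $f(0)=0$.

Call a block *deficient* if $B\ne0$ and $E<f(\kappa)$.

**Lemma 4.** *A deficient block has order $m\ge3$ and satisfies*
$$\Delta\ge(\mu-\iota-\kappa)(\kappa-\Lambda(\mu))\quad\text{for every real }\mu\ge m. \tag{6}$$
*In (M), it also satisfies $1<\kappa<m-1$ and $(m-\kappa)\Lambda(m)\ge\frac78(m-1)$.*

*Proof.* If $m\le1+\iota$ and $B\ne0$, then $x,y$ are constant, $\kappa=1$ and $E=1+\iota$. So a deficient block has $m>1+\iota$.

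*Step 1: it suffices to prove (6) for $\mu=m$.* Assume that case, and let $\phi(\mu)$ be the right side of (6). In (G) we have $\Delta<0$, so $\kappa<\Lambda(m)$, and $\phi$ decreases on $[m,\infty)$.

In (M) we have $1/\Lambda(\mu)=1/b-1/a+1/(\mu-1)$, so $\Lambda(m)\le m-1$. If $\kappa\ge m-1$, then $\Delta\ge(m-\kappa)(\kappa-m+1)=f(\kappa)-\kappa^2$. If $\kappa\le1$, then $D\ge C$ gives $E\ge\kappa=f(\kappa)$. Both contradict deficiency. So $1<\kappa<m-1$, and $m\ge3$.

Moreover $\phi(m)\le\Delta<\frac14$. Whenever $\mu\ge m$ and $\phi(\mu)<\frac14$, we have
$$(\mu-\kappa)\Lambda(\mu)=(\mu-\kappa)\kappa-\phi(\mu)\ge\mu-1-\tfrac14\ge\tfrac78(\mu-1),$$
and hence
$$(\mu-\kappa)\phi'(\mu)=\phi(\mu)-\Big(\frac{(\mu-\kappa)\Lambda(\mu)}{\mu-1}\Big)^2<0 .$$
So $\phi$ again decreases on $[m,\infty)$.

*Step 2: $W\le\Lambda(m)R$.* By (2), this is what remains. We use induction on $m$. Deleting an isolated vertex changes neither $\kappa$ nor $E$, so in that case the inductive form of (6) applies.

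Otherwise, delete a dominating vertex $j$, and use primes for the smaller block. Put
$$S=\sum_{i\ne j}(x_i-x_j)(y_j-y_i)\ge0.$$
Row $j$ of $\bar B$ is zero, so (B1) gives
$$\bar Bx=(a-\iota)(x-x_j\mathbf 1),\qquad \bar By=(b+\iota)(y_j\mathbf 1-y).$$
By (3),
$$W-W'=abS,\qquad R-R'=aS+x_j\mathbf 1^T\bar By=(a-b-\iota)S+x^T\bar By.$$
The inequality $R\ge0$ of Lemma 3, applied to the complement of the smaller block, reads
$$(m-1-\iota)\,x^T\bar By\ge x^T\bar B^2y=(a-\iota)(b+\iota)S.$$
Therefore
$$0\le W-W'\le\Lambda(m)(R-R'). \tag{7}$$
If $W'\le\Lambda(m)R'$, we are done.

Suppose instead that $W'>\Lambda(m)R'$. Then $B'\neq0$, and $R'>0$ by (3). By induction the smaller block is not deficient. Put $L=W'/R'>\Lambda(m)$, and consider the affine function
$$\ell(z)=z(z+\iota)+(m-\iota-z)(z-L).$$
By (7), $W\le LR$, so $E\ge\ell(\kappa)$. Also $0\le\Delta'=(m-1-\iota-\kappa')(\kappa'-L)$, so $\kappa'\ge L$. It follows that $\ell(\kappa')\ge E'\ge f(\kappa')$. Since $\ell(m-\iota)=f(m-\iota)$, convexity gives $\ell\ge f$ on $[\kappa',m-\iota]$. Our block is deficient, so $\kappa<\kappa'$.

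By (4) and (1), $g=\sum_i(1-ax_i/\xi)$, and all terms are nonnegative. Since $\xi=\xi'+x_j>\xi'$, we get $g\ge g'$. Thus
$$E\ge E'\,\frac{a+\kappa}{a+\kappa'}\ge f(\kappa')\frac{\kappa}{\kappa'}\ge f(\kappa),$$
which contradicts deficiency. ∎

## 3. Compressing a maximizer

Assume $n\ge5$ in (G) and $n\ge2$ in (M).

### 3.1 The candidates

Call $M$ a *model* of size $k$, where $1\le k\le n-1$, if $B=(J_k-\iota I_k)\oplus0$ up to a permutation. Its quotient matrix is
$$\begin{pmatrix}k-t(k-\iota)&n-k\\ k&n-k\end{pmatrix}.$$
The other eigenvalues of $M$ are $0$ or $\iota$, and they lie between the two eigenvalues of the quotient. So its squared spread is $\Phi(k-\iota)$, where
$$\Phi(z)=(n+tz)^2-4tz(z+\iota)=\Phi(z_0)-t(4-t)(z-z_0)^2,\qquad z_0=\frac{n-2\iota}{4-t}.$$

Let $\Phi^*=\max_{j\in\mathbb Z}\Phi(j)$. This value exceeds $\Phi(0)=n^2$. It equals the bound in the relevant theorem, and the models attaining it are exactly those listed there. **It therefore suffices to prove that every maximizer is a model.**

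Fix a maximizer $M$, with spread $s$ and extreme eigenvalues $ta$ and $-tb$. Then
$$s=t(a+b),\qquad s^2\ge\Phi^*>n^2.$$
Since $ta\le n$, we have $b>0$. The Perron–Frobenius theorem, applied to $M-\iota I$, gives $a\ge b+2\iota$. Let $x\ge0$ and $y$ be orthonormal eigenvectors for $ta$ and $-tb$.

### 3.2 Two blocks

**Lemma 5** (adjacency criterion; cf. [6, 2]). *We have $x>0$. Each free entry $B_{ij}$ is $1$ if $y_iy_j>x_ix_j$, and $0$ otherwise.*

*Proof.* Put $K_{ij}=x_ix_j-y_iy_j$, so that $s=\sum M_{ij}K_{ij}$. By maximality and the Rayleigh principle, a free entry $B_{ij}$ is $1$ if $K_{ij}<0$ and $0$ if $K_{ij}>0$. For the same reason, $x$ remains an eigenvector if we change free entries with $K_{ij}=0$.

Temporarily set all such entries of $B$ to $0$. If $x_i=0$, then the new matrix has $M_{ij}=0$ whenever $x_j>0$. So $y_iy_j>0$ for all these $j$, contradicting $x\perp y$. Hence $x>0$.

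Suppose a free entry has $K_{ij}=0$. Changing only that entry and its mirror image shows that $x$ is an eigenvector of $e_ie_j^T+e_je_i^T$. As $x>0$, this forces $n=2$ and $i\ne j$. But then $y_iy_j<0$, so $K_{ij}>0$. ∎

The eigenvalue equations are (1), with $t\xi=\mathbf 1^Tx$ and $t\eta=-\mathbf 1^Ty$. Choose the sign of $y$ so that $\eta\le0$. Let $V_1=\{i:y_i>0\}$, and let $V_2$ be the set of non-isolated vertices with $y_i<0$. Put $m_i=|V_i|$, so that $1\le m_1\le n-1$. No vertex of $V_1$ is isolated, because $(By)_i=by_i-\eta>0$ there.

By Lemma 5, $B=B_1\oplus B_2\oplus0$. Here $(B_1,x,y)$ restricted to $V_1$ is a block, and so is $(B_2,x,-y)$ restricted to $V_2$ if $V_2\ne\emptyset$. We use subscripts $1,2$ for their invariants. By (4) and (5),
$$b\le\kappa_1\le m_1-\iota,\qquad \Delta_1\ge0 .$$
Summing the equations (1) over all vertices gives
$$n-ta=g_1+g_2,\qquad -(n+tb)\eta=\mathbf 1^TBy, \tag{8}$$
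where terms with subscript $2$ are omitted if $V_2=\emptyset$. If $\eta<0$, then (4) gives $\kappa_2<b<\kappa_1$, and the second equation becomes
$$n+tb=h_1-h_2,\qquad\text{where } h_i=\frac{E_i}{|\kappa_i-b|}. \tag{9}$$

Put
$$T=\frac nt-a+b,\qquad u=T-\kappa_1,\qquad v=T-\kappa_2 .$$
By (8), $T>b$.

Suppose that $\eta<0$ and $V_2\ne\emptyset$. Then
$$(tz-n)(z+\kappa_1)(z+\kappa_2)+E_1(z+\kappa_2)+E_2(z+\kappa_1)=t(z-a)(z+b)(z+\kappa_1-v). \tag{10}$$
Indeed, the left side vanishes at $a$ and $-b$ by (8) and (9), and the coefficient of $z^2$ determines its third root. Note that $v-u=\kappa_1-\kappa_2>0$. Evaluating (10) at $-\kappa_1$ and $-\kappa_2$ gives
$$E_1(v-u)=tv(a+\kappa_1)(\kappa_1-b),\qquad g_2=tu\,\frac{b-\kappa_2}{\kappa_1-\kappa_2}. \tag{11}$$
In particular, $0<u<v$ in this case.

**Lemma 6.** *If $\kappa_1=m_1-\iota=T$, then $M$ is a model.*

*Proof.* We have $\kappa_1>b$, so $\eta<0$. Since $u=0$, the preceding paragraph shows that $V_2=\emptyset$. Also $R_1=0$, so $x^TB_1\bar B_1y=0$ by (3). The vectors $B_1x$ and $y$ are positive on $V_1$, so $\bar B_1=0$. ∎

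### 3.3 An alternative

Define the affine function
$$\Psi(\kappa,E)=(n-ta)(a+\kappa)+(n+tb)(\kappa-b)-2E.$$
Put $\Psi_i=\Psi(\kappa_i,E_i)$ and $\psi(z)=\Psi(z,z(z+\iota))$. Expanding, with $\Delta=E-\kappa(\kappa+\iota)$, gives
$$2t\,\Psi(\kappa,E)=\Phi(\kappa)-s^2-4t\Delta-t^2(T-\kappa)^2. \tag{12}$$
In particular, $\psi(j)\le0$ for every integer $j$, with equality only if $j=T$.

**Lemma 7.** *We may assume that one of the following holds.*

* **(I)** $\Psi_1\ge0$.
* **(II)** $\eta<0$, $V_2\neq\emptyset$, $\Psi_1<0<\Psi_2$, *and* $b-\kappa_2<\kappa_1-b$.

*Proof.* If $V_2=\emptyset$, then $\eta<0$ by (8), and (8) and (9) give $\Psi_1=0$. If $\eta=0$, then $\kappa_1=\kappa_2=b$ and $\Psi_1+\Psi_2=0$. We then get (I), after replacing $y$ by $-y$ if necessary. Otherwise, (8) and (9) give
$$\frac{\Psi_1}{E_1}=\frac{g_2}{g_1}-\frac{h_2}{h_1},\qquad \frac{\Psi_2}{E_2}=\frac{g_1}{g_2}-\frac{h_1}{h_2}.$$
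So $\Psi_1<0$ implies both $\Psi_2>0$ and $\frac{b-\kappa_2}{a+\kappa_2}<\frac{\kappa_1-b}{a+\kappa_1}$. This gives (II). ∎

For case (I), write $\kappa_1=\lambda b+(1-\lambda)(m_1-\iota)$ with $0\le\lambda\le1$. By (5), the point $(\kappa_1,E_1)$ lies on or above the chord of the parabola $z(z+\iota)$ between $b$ and $m_1-\iota$. Hence
$$\Psi_1\le\lambda\psi(b)+(1-\lambda)\psi(m_1-\iota). \tag{13}$$
Also, since $s=t(a+b)$,
$$\psi(b)=b(s-2\iota-2b)-\frac{s(s-n)}t\le\frac{(s-2\iota)^2}{8}-\frac{s(s-n)}t. \tag{14}$$

For case (II), we need the following estimate.

**Lemma 8.** *Suppose that (II) holds and block 2 is deficient. Write $\kappa=\kappa_1$, $k=\kappa+\iota$, $\mu=n-k$ and $N=\mu-\iota-u$. Then $\mu\ge m_2\ge3$, $N\ge0$, $s<n+t\kappa$, and*
$$s^2\le\Phi(\kappa)-4t\Delta_1\Big(1-\frac uv\Big)+tu\left[tu-2(n+t\kappa)+4k+\frac{4N}{1+c+\frac{\mu}{\mu-1-\iota}}\right]. \tag{15}$$

*Proof.* We have $\mu\ge n-m_1\ge m_2\ge3$. Put $d=a-b$, $P=ab$ and $w=1-v/\kappa$. Then
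$$td=n-t\kappa-tu,\qquad \kappa_2=\kappa w+u.$$
The first identity in (11) reads $tP=\kappa(n-tu)-E_1(1-u/v)$. Since $s^2=t^2(d^2+4P)$ and $E_1=\kappa k+\Delta_1$, we get
$$\begin{aligned}s^2&=(n+t\kappa-tu)^2-4tE_1\Big(1-\frac uv\Big)\\&=\Phi(\kappa)-4t\Delta_1\Big(1-\frac uv\Big)+tu\Big[tu-2(n+t\kappa)+4k\,\frac\kappa v\Big].\end{aligned} \tag{16}$$
As $n+t\kappa-tu=td+2t\kappa>0$, the first line gives $n<s<n+t(\kappa-u)$. In particular, $u<\kappa$ and $s<n+t\kappa$.

*The sign of $N$.* In (G), $N=d-2\ge0$. In (M), suppose that $N<0$, that is, $n<\kappa+u$. Since $N-\kappa w=\mu-\kappa_2\ge0$, we get $w<0$, so $v>\kappa$. The first line of (16), with $E_1\ge\kappa^2$, now gives
$$s^2\le n^2+t(\kappa-u)\big(2n+t(\kappa-u)-4\kappa\big)<n^2,$$
a contradiction. So $N\geq 0$.

*The bound on $\kappa/v$.* Put $\rho=k\mu/(\mu-1-\iota)$ and $Q=k+c(\kappa+u)+\rho$. We claim that
$$N\ge w(N+Q). \tag{17}$$
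This is clear if $w<0$, so let $w\ge0$, that is, $v\le\kappa$. Define $P_0\ge P$ by
$$tP_0=tP+\Delta_1\Big(1-\frac uv\Big)=\kappa(\mu-tu)+\frac{\kappa ku}{v}.$$
Then $tP_0\ge\kappa\mu+\iota u$. In (G) we have $d-1=\mu-u$. So in both settings $t\big(P_0+\iota(d-\iota)\big)\ge k\mu$. Since $(a-\iota)(b+\iota)=P+\iota(d-\iota)$ and $P_0\ge P$, the definition of $\Lambda$ gives
$$\frac{tP_0}{\Lambda(\mu)}\ge t(d-\iota)+\frac{t\big(P_0+\iota(d-\iota)\big)}{\mu-1-\iota}\ge td-\iota+\rho .$$
Evaluating (10) at $z=0$, and using $\kappa_2/\kappa\ge w$, gives
$$\mu\kappa_2-E_2=tPw+\Delta_1\frac{\kappa_2}\kappa\ge tP_0w .$$
Inequality (6) for block 2 can be rewritten as $\mu-\iota-\kappa_2\ge(\mu\kappa_2-E_2)/\Lambda(\mu)$. Combining it with the last two displays gives
$$N-\kappa w\ge w(td-\iota+\rho).$$
Since $\kappa+td-\iota+\rho=N+Q$, this is (17).

Finally, (17) gives $\kappa/v=1/(1-w)\le1+N/Q$. Substitute this in (16), and use $N\ge0$ and $Q\ge k\big(1+c+\frac{\mu}{\mu-1-\iota}\big)$. ∎

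## 4. Proof of Theorem 1

For $n\le4$, use $s(G)^2\le2\operatorname{tr}A(G)^2=4e(G)$, where $e(G)$ is the number of edges. The only graphs that can reach the bound are $K_2$, $K_3$, $K_4$ minus an edge, and $K_4$. Their squared spreads are $4$, $9$, $17$ and $16$, so the theorem holds.

Let $n\ge5$ and work in (G). Here $z_0=(n-2)/3$ and $\Phi(z_0)=\frac43(n^2-n+1)$. So
$$\Phi(z)-s^2\le\tfrac13\quad\text{for all real }z. \tag{18}$$
If $\Phi(z)>s^2$, then $z_0\notin\mathbb Z$, so $n\ge6$, and also $|z-z_0|<\frac13$. Thus
$$\Phi(z)>s^2\ \Longrightarrow\ z>1\ \text{ and }\ n<3z+3. \tag{19}$$

**Case (I).** Inequality (18) at $z_0$ says that $(2n-1)^2\le3s^2-2$. Since $s>5$,
$$(7s^2-4)^2-16s^2(2n-1)^2\ge s^4-24s^2+16>0 .$$
So (14) gives $8\psi(b)\le4(2n-1)s-(7s^2-4)<0$. By (13), $\lambda=0$ and $\psi(m_1-1)=0$. Hence $\kappa_1=m_1-1=T$, and $M$ is a model by Lemma 6.

It remains to exclude (II). In that case, put $\delta=n-a=g_1+g_2$. Then $\delta=T-b<v$.

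**Case (II), block 2 not deficient.** By (12) and $\Psi_2>0$, we have $\Phi(\kappa_2)>s^2+v^2$. So $\delta<v<\frac35$ by (18), and (19) applies to $\kappa_2$.

The function $z(z+1)/(a+z)$ is increasing for $z>0$, and $\Delta_1,\Delta_2\ge0$. Therefore both $g_1$ and $g_2$ are at least $\kappa_2(\kappa_2+1)/(a+\kappa_2)$. It follows that
$$2\kappa_2(\kappa_2+1)\le\delta(a+\kappa_2)<\delta(4\kappa_2+3-\delta)<\tfrac35\big(4\kappa_2+\tfrac{12}5\big)<4\kappa_2 .$$
This contradicts $\kappa_2>1$.

**Case (II), block 2 deficient.** Use the notation of Lemma 8, and put $\tau=N/(\mu-1)=1-u/(\mu-1)$. Then $\tau\ge0$ and $\tau\ge1-u/2$. Since $n+\kappa=\mu+2k-1$, inequality (15) becomes
$$s^2\le\Phi(\kappa)-4\Delta_1\Big(1-\frac uv\Big)-u^2-2u\tau .$$
On the other hand, $\Psi_1<0$ means that $s^2>\Phi(\kappa)-4\Delta_1-u^2$. Comparing the two gives $4\Delta_1>2v\tau$. Substituting this back,
$$\Phi(\kappa)-s^2>2v\tau+u^2>0 .$$
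So (19) applies to $\kappa$, and
$$v>g_1\ge\frac{\kappa(\kappa+1)}{a+\kappa}>\frac{\kappa(\kappa+1)}{4\kappa+3}>\frac14 .$$
Hence $\Phi(\kappa)-s^2>\frac12-\frac u4+u^2>\frac13$, contradicting (18). ∎

## 5. Proof of Theorem 2

Work in (M). Here $z_0=n/(3+c)$ and $\Phi(z_0)=4n^2/(4-t)$. Some integer lies within $\frac12$ of $z_0$, so
$$\Phi(z_0)-s^2\le\frac{t(4-t)}4\le\frac34 . \tag{20}$$
The function $\Phi(z)-t(4-t)(f(z)-z^2)$ is the piecewise linear interpolation of $\Phi$ at the integers, so it is at most $\Phi^*\le s^2$. By (12), a block $i$ that is not deficient therefore satisfies
$$2\Psi_i\le-t\Delta_i-t(T-\kappa_i)^2\le0 . \tag{21}$$

**Case (I).** Suppose first that block 1 is not deficient. Then (21) gives $\Delta_1=0$ and $\kappa_1=T>b$. By (5), $\kappa_1=m_1$, and $M$ is a model by Lemma 6.

Suppose now that block 1 is deficient. Write $\kappa=\kappa_1$, $l=m_1-1\le n-2$ and $\Lambda=\Lambda(m_1)$. Lemma 4 gives $1<\kappa<l$, so $\lambda>0$ in (13), and $\psi(b)\ge0$. This has two consequences.

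* By (12) and (20), $(n-ta)^2\le\frac34$. So $ta>n-1$, and in particular $a>l$.
* By (14), $s\le8n/(8-t)$.

Since $b\le\kappa$, we have $1/\Lambda\ge1/\kappa+1/l-1/a$. Lemma 4 now gives
$$\Delta_1\ge(m_1-\kappa)(\kappa-\Lambda)\ge(m_1-\kappa)\Lambda\,\kappa\Big(\frac1l-\frac1a\Big)\ge\frac78\,\kappa\Big(1-\frac la\Big).$$
With $\theta=\kappa-\lfloor\kappa\rfloor$, deficiency gives $\Delta_1<\theta(1-\theta)<\frac7{40}(1+\theta)\le\frac7{40}\kappa$. Hence
$$\frac45<\frac la<t\,\frac{n-2}{n-1}.$$
So $t>\frac45$ and $n\ge7$. But then
$$\Phi(z_0)-s^2\ge\frac{4n^2}{4-t}-\frac{64n^2}{(8-t)^2}=\frac{4n^2t^2}{(4-t)(8-t)^2}>\frac{245}{324}>\frac34,$$
contradicting (20).

**Case (II).** Since $\Psi_2>0$, block 2 is deficient by (21). Use the notation of Lemma 8.

*We first show that $u>1$.* Suppose that $u\le1$, and put $l=m_2-1$. Then
$$a\ge t(a-b)=n-t\kappa-tu\ge\mu-1\ge l.$$
Block 2 has no isolated vertex, so it has a dominating vertex $j$. Put $X=\sum_{i\in V_2}x_i$. By (1) and (4),
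$$aX=\xi(m_2-g_2),\qquad ax_j=\xi-X,\qquad \xi g_2\ge X+lx_j .$$
Eliminating $X$ and $x_j$ gives
$$g_2\ge\frac{(2l+1)a-l(l+1)}{a^2+a-l}\ge\frac{m_2+l}{a+1+l}. \tag{22}$$
The second inequality reduces to $l^2(a-l)\ge0$.

Let $L=\min(b,l)$. By (5), (6) and $\Lambda(m_2)\le l$, we have $\Delta_2\ge(m_2-\kappa_2)(\kappa_2-L)$. Equivalently,
$$E_2\ge m_2^2-(m_2+L)(m_2-\kappa_2).$$
The coefficient of the first variable in $\Psi$ is $n+tT$. So
$$0<\Psi_2\le\psi(m_2)+(m_2-\kappa_2)\big(2(m_2+L)-n-tT\big).$$
As $\psi(m_2)\le0$, we get $2(m_2+L)>n+tT$. Since $m_2\le a+1$, (22) then gives
$$g_2\ge\frac{m_2+L}{a+1+L}>\frac{n+t\kappa+tu}{2(a+b+1)} .$$
On the other hand, (11) and the last condition in (II) give $g_2<tu/2$. Together these yield $us>n+t\kappa>s$, contradicting $u\le1$.

*The final contradiction.* Put
$$\varepsilon=\frac{\mu-u}{(2+c)(\mu-1)+1}\ge0.$$
The last fraction in (15) equals $4(\mu-u-\varepsilon)/(2+c)$. Since $\mu=n-\kappa$ and $n=(3+c)z_0$, the square bracket in (15) equals
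$$\frac{2c(3+c)(\kappa-z_0)-(2+c+c^2)u-4\varepsilon}{2+c}.$$
Drop the term containing $\Delta_1$, and complete the square:
$$\frac{\Phi(z_0)-s^2}{t}\ge(3+c)\Big(\kappa-z_0-\frac{cu}{2+c}\Big)^2+\frac{4(1+c)}{(2+c)^2}u^2+\frac{4\varepsilon u}{2+c}\ge\frac89u^2+\frac43\varepsilon u .$$
By (20), the left side is less than $1$. Since $u>1$, this forces $u<\frac98$ and $\varepsilon<\frac1{12}$. But $\mu\ge3$, so
$$\varepsilon\ge\frac{\mu-u}{3\mu}>\frac5{24}.$$
This contradiction excludes (II). Hence every maximizer is a model. ∎
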